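\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eb}{\mathbf e}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\projdim}{proj\,dim}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\title{Bourbaki sequences for arbitrary rings and gradings}
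\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the homomorphisms which induce a Bourbaki sequence over an arbitrary Noetherian ring, and find the domains over which the determinantal criteria of Herzog, Kumashiro and Stamate extend to all torsionfree modules. We then determine the $\ZZ^d$-graded normal domains over which the graded Bourbaki theorem holds. No assumption on residue fields is made. Finally, we give a closed formula for a Bourbaki ideal of each Koszul cycle $Z_i$ of the residue field of $K[x_1,\dots,x_n]$. For $2\le i\le n-3$ we show that $Z_i$ has a $\ZZ^{n-1}$-graded but no $\ZZ^n$-graded Bourbaki sequence, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring and $M$ a finitely generated $R$-module. An exact sequence
\[
0\to F\to M\to I\to 0
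\]
with $F$ free and $I$ an ideal is called a {\it Bourbaki sequence}, and $I$ a {\it Bourbaki ideal} of $M$. By Bourbaki's theorem \cite[Chapter VII, \S4.9, Theorem 6]{B}, torsionfree modules over normal domains have such sequences. The graded analogue holds for standard graded normal domains over infinite fields (\cite[Theorem 2.1]{HKS}, \cite{Ku}). Recently Somasundaram \cite[Lemma 2.4]{So} proved it for modules which are free in depth one over positively graded rings, provided that $R_0$ is local with infinite residue field and $\grade(R_kR)\ge2$ for $k\gg0$. He also gave an example in which it fails.

The main theorem of Herzog, Kumashiro and Stamate \cite[Theorem 1.2]{HKS} decides by means of minors whether a given map $F\to M$ induces a Bourbaki sequence. It requires that $R$ be a normal domain and that, in addition, $M$ be reflexive or of finite projective dimension. They apply it to some of the Koszul cycles. These results lead to the following.

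\begin{Problem}
Which hypotheses do the criteria of \cite{HKS} really need? For which gradings is Bourbaki's theorem true? What is the finest grading carried by a Bourbaki sequence of a Koszul cycle?
\end{Problem}

We treat the three questions in this order. After some preparation in Section~\ref{prel}, we prove the next theorem in Section~\ref{crit}.

\begin{Theorem}\label{mainA}{\rm (cf. Theorem \ref{criterion} and Proposition \ref{sharp})}
Let $R$ be a Noetherian ring, $M$ a finitely generated torsionfree $R$-module of rank $r>1$, and $\varphi\colon R^{r-1}\to M$ a homomorphism. Let $\iota\colon M\to R^m$ be a map whose components generate $M^*$, and let $R^{\beta_1}\xrightarrow{\psi}R^{\beta_0}\to\Coker(\varphi)\to0$ be a presentation. Consider the conditions:
\begin{enumerate}[{\rm (i)}]
\item $0\to R^{r-1}\xrightarrow{\varphi}M\to\Coker(\varphi)\to0$ is a Bourbaki sequence;
\item $\varphi\otimes R/aR$ is injective for some nonzerodivisor $a\in I_{r-1}(\iota\circ\varphi)$;
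\item $\grade I_{r-1}(\iota\circ\varphi)\ge2$;
\item $\grade I_{\beta_0-1}(\psi)\ge2$.
\end{enumerate}
Then {\rm (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Leftrightarrow$(i)}. Moreover, if $R$ is a domain, then:
\begin{enumerate}[{\rm (a)}]
\item {\rm (i)--(iii)} are equivalent for all $M$ and $\varphi$ if and only if $R_\pp$ is Gorenstein whenever $\depth R_\pp\le1$;
\item {\rm (i)--(iv)} are equivalent for all $M$ and $\varphi$ if and only if $R$ is normal.
\end{enumerate}
\end{Theorem}

Section~\ref{exist} deals with existence. We say that a graded domain has the {\it graded Bourbaki property} if every nonzero finitely generated graded torsionfree module over it has a graded Bourbaki sequence.

\begin{Theorem}\label{mainB}
Let $G\cong\ZZ^d$, and let $R$ be a $G$-graded Noetherian normal domain such that $\{g\mid R_g\neq0\}$ generates $G$. Then the following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
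\item $R$ has the graded Bourbaki property;
\item $I\oplus I$ has a graded Bourbaki sequence for every graded ideal $I\ne0$;
\item for every graded ideal $I\ne0$ there is $g\in G$ such that $I_gR_\pp=IR_\pp$ for all primes $\pp$ of height at most one.
\end{enumerate}
\end{Theorem}

For polynomial rings and for positively graded rings, (iii) becomes a numerical condition (Corollaries \ref{poly} and \ref{coprime}). For instance, if $n\ge3$, then every $\ZZ^n$-graded torsionfree module over $S=K[x_1,\dots,x_n]$ has a $\ZZ^{n-2}$-graded Bourbaki sequence. We also remove all assumptions on $R_0$ from the existence statement of \cite{So} (Theorem \ref{positive}). The explicit degree bounds of \cite{HKS,So} are then lost, and Example \ref{finite} shows that they are false over finite fields.

In Section~\ref{koszul} we turn to the Koszul cycles $Z_i$ of $K$ over $S$. In \cite{HKS}, Bourbaki ideals of $Z_i$ are computed for $i=2,n-2,n-1$ and for $(n,i)=(6,3)$. For $i\ge n-2$ they are monomial, and \cite[Question 5.7]{HKS} asks whether multigraded Bourbaki sequences are impossible for $2\le i\le n-3$. For $F$ generated in degree $i$, this is confirmed there if $i=2$, if $n\le 6$, if $i=n-3\ge5$, and if $n$ is large compared with $i$ or with $n-i$. We settle all cases, with no restriction on $F$.

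\begin{Theorem}\label{mainC}{\rm (cf. Corollaries \ref{explicit} and \ref{finest})}
Let $K$ be any field and $2\le i\le n-1$.
\begin{enumerate}[{\rm (a)}]
\item Let $J_1,\dots,J_d$ be the $(i-1)$-subsets of $\{3,\dots,n\}$ in any order, and set $\alpha_{J_t}=x_1^{t-1}x_2^{d-t}$. Then a Bourbaki ideal of $Z_i$ is
\[
(x_1,x_2)^d+\Big(\sum_{s=1}^i(-1)^{s-1}x_{b_s}\alpha_{B\setminus\{b_s\}}\ \Big|\ B=\{b_1<\dots<b_i\}\subseteq\{3,\dots,n\}\Big).
\]
\item If $i\le n-3$, then $Z_i$ has no monomial Bourbaki ideal, even after adding a free summand. However, it has a $\ZZ^{n-1}$-graded Bourbaki sequence.
\end{enumerate}
\end{Theorem}

We end the introduction with our conventions. Rings are Noetherian and modules are finitely generated. We write $\mathrm Q(R)$ for the total ring of fractions, $(-)^*$ for the $R$-dual and $I_t(-)$ for ideals of $t$-minors. The unit ideal has infinite grade. A module $M$ is {\it torsionfree} if $M\to\mathrm Q(R)\otimes M$ is injective, and has {\it rank} $r$ if $\mathrm Q(R)\otimes M\cong\mathrm Q(R)^r$. We set $M(\pp)=M_\pp/\pp M_\pp$. Grading groups are free abelian of finite rank, and a {\it graded} Bourbaki sequence has the form $0\to\bigoplus_jR(-g_j)\to M\to I(g)\to0$, with $I$ graded and maps of degree zero. Statements of \cite{HKS} are numbered as in its arXiv version.

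\section{Preliminaries}\label{prel}

Let $\Pc$ be the set of primes $\pp$ of $R$ with $\depth R_\pp\le1$. An ideal has grade at least two if and only if it lies in no member of $\Pc$, see \cite[Proposition 1.2.10]{BH}. If $R$ is a normal domain, then $\Pc$ consists of the primes of height at most one.

A torsionfree module $M$ of rank $r$ embeds into $R^r$, so that $\depth M_\pp\ge1$ whenever $\depth R_\pp\geq1$. We call $M$ {\it free in depth one} if $M_\pp$ is free for all $\pp\in\Pc$. This holds if $R$ is a normal domain, and also if $\projdim M<\infty$. The cokernel of an injection $R^s\to M$ has rank $r-s$. Hence a map $R^{r-1}\to M$ induces a Bourbaki sequence exactly when it is injective with torsionfree cokernel.

For $\varphi\colon R^s\to M$ and $\iota$ as in Theorem \ref{mainA}, the transpose of $\iota\circ\varphi$ presents $\Coker(\varphi^*)$. Thus the ideal
\[
D(\varphi):=I_s(\iota\circ\varphi)=\Fitt_0(\Coker(\varphi^*))
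\]
does not depend on $\iota$, it annihilates $\Coker(\varphi^*)$, and
\begin{equation}\label{split}
D(\varphi)\not\subseteq\pp\iff\varphi_\pp^*\text{ is surjective}\iff\varphi_\pp\text{ is split injective}.
\end{equation}

Suppose that $M$ is free in depth one. For $y_1,\dots,y_s\in M$ we set
\[
\Sigma(y_1,\dots,y_s)=\{\pp\in\Pc\mid y_1,\dots,y_s\text{ are linearly dependent in }M(\pp)\}.
\]
By \eqref{split}, this is the set of $\pp\in\Pc$ containing $D(\varphi)$, where $\varphi$ maps the canonical basis to $y_1,\dots,y_s$. In particular, $\Sigma(c)=\{\pp\in\Pc\mid c\in\pp\}$ for $c\in R$.

\begin{Lemma}\label{fin}
In this situation let $R$ and $M$ be graded and $y_1,\dots,y_s$ homogeneous. Then $D(\varphi)$ is graded. If it contains a homogeneous nonzerodivisor $c$, then $\Sigma(y_1,\dots,y_s)$ is a finite set of graded primes. This applies if $R$ is a domain and $y_1,\dots,y_s$ are linearly independent.
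\end{Lemma}

\begin{proof}
The module $\Coker(\varphi^*)$ is graded, and $\Sigma(y_1,\dots,y_s)\subseteq\Sigma(c)=\Ass(R/cR)$. Associated primes of graded modules are graded, because the grading group is torsionfree. The last statement follows from \eqref{split} with $\pp=0$.
\end{proof}

\section{Criteria for Bourbaki sequences}\label{crit}

As in \cite[Section 4]{HKS} and in the classical constructions of Bourbaki sequences \cite{B,Br,SUV}, we argue by localizing at primes of small depth.

\begin{Theorem}\label{criterion}
Let $R$ be a Noetherian ring, $M$ a torsionfree module of rank $r$, and $\varphi\colon R^s\to M$ a homomorphism with $1\le s<r$. Let $R^{\beta_1}\xrightarrow{\psi}R^{\beta_0}\to N\to0$ be a presentation of $N=\Coker(\varphi)$. Consider the conditions:
\begin{enumerate}[{\rm (i)}]
\item $\varphi$ is injective and $N$ is torsionfree;
\item $\varphi\otimes R/aR$ is injective for some nonzerodivisor $a\in D(\varphi)$;
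\item $\grade D(\varphi)\ge2$;
\item $\grade I_{\beta_0-r+s}(\psi)\ge2$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[{\rm (a)}]
\item {\rm (iv)$\Rightarrow$(iii)$\Rightarrow$(i)$\Leftrightarrow$(ii)}.
\item If for each $\pp\in\Pc$ either $R_\pp$ is Gorenstein or $M_\pp$ is reflexive, then {\rm (i)$\Leftrightarrow$(iii)}.
\item {\rm (iv)} holds if and only if {\rm (i)} holds and $M$ is free in depth one.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) If $\varphi$ is injective and $a$ is a nonzerodivisor, the snake lemma gives
\begin{equation}\label{snake}
\ker(\varphi\otimes R/aR)\cong(0:_Na).
\end{equation}

(i)$\Rightarrow$(ii): For $\pp\in\Ass R$ the module $M_\pp$ is free. So $N_\pp$ has finite projective dimension, and is free by the Auslander--Buchsbaum formula. By \eqref{split}, $D(\varphi)$ contains a nonzerodivisor, and \eqref{snake} applies.

(ii)$\Rightarrow$(i): As $a$ annihilates $\Coker(\varphi^*)$, there is $\rho\colon M\to R^s$ with $\rho\circ\varphi=a\cdot\mathrm{id}$. Thus $\varphi$ is injective. Suppose that $by=\varphi(u)$, where $y\in M$ and $b$ is a nonzerodivisor. Then $b\,\varphi(\rho(y))=\varphi(au)=bay$, so $ay=\varphi(\rho(y))$. Hence $a$ annihilates the torsion of $N$, which is therefore zero by \eqref{snake}.

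(iii)$\Rightarrow$(i): The map $\varphi_\pp$ is split injective for all $\pp\in\Pc$, so $\varphi$ is injective. If $\depth R_\pp=1$, then $N_\pp$ is a summand of $M_\pp$ and has positive depth. If $\depth R_\pp\ge2$, then $\depth N_\pp\ge\min\{\depth M_\pp,\depth R_\pp-1\}\ge1$. Hence $\Ass N\subseteq\Ass R$.

(iv)$\Rightarrow$(iii): Since $I_{\beta_0-r+s}(\psi)=\Fitt_{r-s}(N)$, condition (iv) says that $N_\pp$ is generated by $r-s$ elements for each $\pp\in\Pc$. Lifting them, we extend $\varphi_\pp$ to a surjection $R_\pp^r\to M_\pp$. It is bijective at the associated primes of $R_\pp$, hence bijective. So $M_\pp$ is free and $\varphi_\pp$ is split injective.

(b) Assume (i) and let $\pp\in\Pc$. If $R_\pp$ is Gorenstein, then $N_\pp$ is a maximal Cohen--Macaulay module. So $\Ext^1_{R_\pp}(N_\pp,R_\pp)=0$ and $\varphi_\pp$ splits. If $M_\pp$ is reflexive, then dualizing a presentation of $M^*$ shows that $\iota_\pp$ is injective and that its cokernel embeds into a free module. The module $C=\Coker(\iota\circ\varphi)_\pp$ is an extension of $\Coker(\iota_\pp)$ by $N_\pp$, whence $\depth C\ge\depth R_\pp$. As $\projdim C\le1$, it is free. So $(\iota\circ\varphi)_\pp$ splits, and therefore $\varphi_\pp$ splits.

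(c) One direction was shown in (a). Conversely, by (b) each $N_\pp$ with $\pp\in\Pc$ is a summand of the free module $M_\pp$, hence free of rank $r-s$.
\end{proof}

The argument for (b) also shows that (i) is equivalent to $\grade I_s(\iota'\circ\varphi)\ge2$ for any embedding $\iota'$ of $M$ into a free module with torsionfree cokernel. Thus \cite[Theorem 1.2(a)]{HKS} holds over every Noetherian ring, with grade in place of height.

We point out that the size $\beta_0-r+1$ of the minors in \cite[Theorem 1.2(b)]{HKS} should read $\beta_0-1$. For example, if $\varphi=\psi\colon S^2\to S^3$ has columns $(x_1,0,0)^{\mathrm T}$ and $(0,1,0)^{\mathrm T}$, then $I_1(\psi)=S$ although $\Coker(\varphi)$ has torsion.

The next result completes the proof of Theorem \ref{mainA}.

\begin{Proposition}\label{sharp}
Let $R$ be a Noetherian domain, $r>1$ and $s=r-1$. In Theorem~\ref{criterion},
\begin{enumerate}[{\rm (a)}]
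\item {\rm (i)$\Rightarrow$(iii)} holds for all $M$ and $\varphi$ if and only if $R_\pp$ is Gorenstein for all $\pp\in\Pc$;
\item {\rm (i)$\Rightarrow$(iv)} holds for all $M$ and $\varphi$ if and only if $R$ is normal.
\end{enumerate}
\end{Proposition}

\begin{proof}
Only necessity remains to be shown.

(a) Let $\pp\in\Pc$ with $R_\pp$ not Gorenstein. Then $R_\pp$ has injective dimension greater than one. So there is an ideal $J\ne0$ with $\Ext^1_R(J,R)_\pp\cong\Ext^2_R(R/J,R)_\pp\ne0$. Choose an extension $0\to R\to M'\to J\to0$ which does not split at $\pp$, and add $R^{r-2}$ to its first two terms. The result satisfies (i) but not (iii).

(b) For $0\ne\pp\in\Pc$, apply Theorem \ref{criterion}(c) to the inclusion $R^{r-1}\to R^{r-1}\oplus\pp$. It shows that $\pp R_\pp$ is principal. Hence $R$ is normal by Serre's criterion.
\end{proof}

\section{Existence of graded Bourbaki sequences}\label{exist}

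Let $M$ be torsionfree of rank $r$ and free in depth one, and let $s<r$. By Theorem~\ref{criterion}, elements $y_1,\dots,y_s$ form a basis of a free submodule with torsionfree quotient if and only if $\Sigma(y_1,\dots,y_s)=\emptyset$. Bourbaki's proof finds such elements as combinations $ay+bz$ with coprime coefficients. We follow this idea. The new difficulty is that $ay$ and $bz$ must have the same degree.

\subsection{Which normal domains have the graded Bourbaki property?}
In this subsection $R$ and $G$ are as in Theorem \ref{mainB}. Let $X$ be the set of graded primes of height one, and let
\[
E=\{e\in G\mid R_e\not\subseteq\pp\text{ for all }\pp\in\Pc\}.
\]
This is a submonoid of $G$. We will use the following separation condition:
\begin{equation}\label{sep}
\text{for all distinct }\pp,\qq\in X\text{ there is }e\in E\text{ with }\qq_e\not\subseteq\pp.
\end{equation}
It follows from Theorem \ref{mainB}(iii) applied to $I=\pp+\qq$, since this ideal lies in no member of $\Pc$ and $I_e=\pp_e+\qq_e$.

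\begin{Lemma}\label{avoid}
Let $Y\subseteq X$ be finite and $e\in E$.
\begin{enumerate}[{\rm (a)}]
\item If \eqref{sep} holds, then there are $f\in E$ and elements $u_\pp\in R_{e+f}$ for $\pp\in Y$, such that $u_\pp\notin\pp$ and $u_\pp\in\qq$ for all $\qq\in Y\setminus\{\pp\}$.
\item For every $f\in E$ there are $k\ge1$ and $a\in R_{e+k(e+f)}$ lying in no member of $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $Y\neq\emptyset$.

(a) Multiplying elements given by \eqref{sep}, we find for each $\pp\in Y$ an element of some degree $f_\pp\in E$ which lies outside $\pp$ and in all other members of $Y$. Set $f=\sum_\pp f_\pp$. As $e+f-f_\pp\in E$, we may multiply by an element of $R_{e+f-f_\pp}\setminus\pp$.

(b) Let $A=\bigoplus_{k\ge0}R_{k(e+f)}T^k\subseteq R[T]$, graded by the powers of the variable $T$. For $\pp\in Y$, the ideal $\pp'=\pp R[T]\cap A$ is a graded prime not containing $A_1$. Choose $Y_0\subseteq Y$ such that the $\pp'$ with $\pp\in Y_0$ are the distinct maximal members of $\{\qq'\mid\qq\in Y\}$. For $\pp\in Y_0$ there is a homogeneous element $w_\pp T^k\in A\setminus\pp'$ which lies in $\qq'$ for all other $\qq\in Y_0$. Since $A_1\not\subseteq\pp'$, we may take the same $k\ge1$ for all $\pp$. Pick $a_\pp\in R_e\setminus\pp$ and set $a=\sum_{\pp\in Y_0}w_\pp a_\pp$. Then $a$ lies in no member of $Y_0$.

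Given $\qq\in Y$, choose $\pp\in Y_0$ with $\qq'\subseteq\pp'$, and $c\in R_f\setminus\pp$. Then $acT^{k+1}\in A\setminus\pp'\subseteq A\setminus\qq'$. Hence $a\notin\qq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Let $(a,b)\in I_g\oplus I_g$ generate the free submodule in a graded Bourbaki sequence. It is nonzero in $I(\pp)\oplus I(\pp)$ for each $\pp\in\Pc$, so $a$ or $b$ generates the principal ideal $IR_\pp$.

(iii)$\Rightarrow$(i): A graded torsionfree module of rank one is a shift of a graded ideal, by means of any nonzero homogeneous element of its dual. By induction on the rank, it therefore suffices to find in each graded torsionfree module $M$ of rank at least two a homogeneous element $u$ with $\Sigma(u)=\emptyset$. If $|X|\le1$, a suitable homogeneous generator will do, by Lemma \ref{fin}. So assume $|X|\ge2$.

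Choose a homogeneous $z_0\ne0$ in $M$, and let $N$ be the preimage of the torsion submodule of $M/Rz_0$. Then $N$ is graded of rank one and $M/N$ is torsionfree, so $N(\pp)\to M(\pp)$ is injective for $\pp\in\Pc$. By (iii) there is $g\in G$ such that
\begin{equation}\label{Ng}
N_g\text{ has nonzero image in }M(\pp)\text{ for all }\pp\in\Pc.
\end{equation}
This remains true if an element of $E$ is added to $g$.

We claim that we may assume $M_g\ne N_g$. Take a homogeneous $y_0\in M\setminus N$ and write $g-\deg y_0=\deg c-\deg c'$ with nonzero homogeneous $c,c'\in R$. By \eqref{sep} and $|X|\ge2$, each member of the finite set $\Sigma(c')$ contains a nonzero homogeneous element with degree in $E$. Since $R$ is normal, a product $h$ of high powers of these elements is divisible by $c'$. Then $y=(h/c')cy_0\in M\setminus N$ has degree $g+\deg h$, and $\deg h\in E$. We replace $g$ by $\deg y$, which proves the claim.

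Let $Y=\Sigma(y)$, a finite subset of $X$. We may assume that it is nonempty. For $\pp\in Y$ choose $z_\pp\in N_g$ which is nonzero in $M(\pp)$. Lemma \ref{avoid}(a) yields $e\in E$ and an element
\[
z=\sum_{\pp\in Y}u_\pp z_\pp\in N_{g+e}
\]
which is nonzero in $M(\pp)$ for all $\pp\in Y$. Since $0\neq z\in N$ and $y\notin N$, the elements $y,z$ are linearly independent. Hence $Y'=\Sigma(y,z)$ is a finite subset of $X$ containing $Y$.

Now apply Lemma \ref{avoid}(a) to $Y'$ and $e$, and add up those of the resulting elements which are indexed by $Y$. We obtain $f\in E$ and $b\in R_{e+f}$ which lies in all members of $Y'\setminus Y$ and in no member of $Y$. In particular $b\ne0$. By Lemma \ref{avoid}(b) there are $k\geq 1$ and $a\in R_{e+k(e+f)}$ lying in no member of $\Sigma(b)$. Then
\[
u=ay+b^kz
\]
is homogeneous of degree $g+e+k(e+f)$. Let $\pp\in\Pc$, and compute in $M(\pp)$. If $\pp\in Y$, then $u=b^kz\ne0$. If $\pp\in Y'\setminus Y$, then $b\in\pp$, so $a\notin\pp$ and $u=ay\ne0$. If $\pp\notin Y'$, then $y,z$ are independent and $a,b$ are not both in $\pp$, so again $u\ne0$. Thus $\Sigma(u)=\emptyset$.
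\end{proof}

Let $S=K[x_1,\dots,x_n]$ with $K$ any field. For a subgroup $L\subseteq\ZZ^n$ with torsionfree quotient, the multigrading of $S$ induces a grading by $\ZZ^n/L$. This describes all gradings as in Theorem \ref{mainB} for which the variables are homogeneous and $K$ has degree zero.

\begin{Corollary}\label{poly}
Let $n\ge2$. The $\ZZ^n/L$-graded ring $S$ has the graded Bourbaki property if and only if for all $j\ne k$ there is $\gamma\in L$ with $\gamma_j>0>\gamma_k$.

For $n\ge3$ the largest rank of $\ZZ^n/L$ for which this happens is $n-2$. It is attained by a refinement of the standard grading.
\end{Corollary}

\begin{proof}
Suppose that $S$ has the property. By Theorem \ref{mainB}, some component $(x_j,x_k)_g$ lies neither in $(x_k)$ nor in $(x_j)$. It is spanned by monomials, so it contains monomials $x^\mu\in(x_j)\setminus(x_k)$ and $x^\nu\in(x_k)\setminus(x_j)$. Take $\gamma=\mu-\nu$.

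For the converse we first check \eqref{sep}. Write $\qq=(q)$ with $q$ homogeneous. If $\qq$ is not generated by a variable, then the monomials of $q$ have no common factor. So $\deg q\in E$, and $q\notin\pp$. If $\qq=(x_j)$, choose $k\ne j$, with $\pp=(x_k)$ in case $\pp$ is generated by a variable. Write the corresponding $\gamma$ as $\mu-\nu$ with $x^\mu,x^\nu$ coprime monomials. Then $\deg x^\mu=\deg x^\nu\in E$ and $x^\mu\in\qq\setminus\pp$.

Next let $I\neq0$ be a graded ideal. To verify Theorem \ref{mainB}(iii) we may divide by $\gcd(I)$ and assume $\grade I\ge2$. Let $\pp\in X$ and choose a homogeneous $c\in I\setminus\pp$. By \eqref{sep}, each prime factor of $c$ divides a homogeneous element outside $\pp$ with degree in $E$. Taking products, we get $c_\pp\in I\setminus\pp$ of degree $e_\pp\in E$. Fix $\pp_0\in X$ and let $g=e_{\pp_0}+\sum_{\pp\in\Sigma(c_{\pp_0})}e_\pp$. Then $I_g$ lies in no member of $\Pc$, as required.

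Finally let $n\ge3$. A cyclic group $L$ fails the condition, since three integers cannot have pairwise opposite signs. On the other hand, let $L$ be generated by
\[
\gamma'=(1,\dots,1,1-n)\quad\text{and}\quad\gamma''=\big(1,2,\dots,n-1,-\tbinom n2\big).
\]
Both vectors have coordinate sum zero, and $\ZZ^n/L\cong\ZZ^{n-2}$. The vectors $\pm\gamma'$ serve for the pairs involving $n$, and $\pm(2\gamma''-(j+k)\gamma')$ for $j,k<n$.
\end{proof}

\begin{Corollary}\label{coprime}
Let $G=\ZZ$ and $R=\bigoplus_{k\ge0}R_k$, with $\height R_{>0}\ge2$. For $\pp\in X$ set $q_\pp=\gcd\{k\mid R_k\not\subseteq\pp\}$. Then $R$ has the graded Bourbaki property if and only if the integers $q_\pp$, $\pp\in X$, are pairwise coprime.
\end{Corollary}

\begin{proof}
The monoid $E$ contains a positive integer $e$, namely a common multiple of the degrees of generators of $R_{>0}$. Each $q_\pp$ divides $e$. Let $v_\pp$ be the valuation of $R_\pp$. If $c,c'$ are nonzero and homogeneous with $v_\pp(c)=v_\pp(c')$, then $uc=u'c'$ for some homogeneous $u,u'\notin\pp$. It follows that
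\[
\deg c\equiv v_\pp(c)\,\delta_\pp\pmod{q_\pp}
\]
for all homogeneous $c\neq0$, where $\delta_\pp$ is the degree of a homogeneous element of valuation one. As the degrees generate $\ZZ$, the integer $\delta_\pp$ is prime to $q_\pp$.

If Theorem \ref{mainB}(iii) holds for $I=\pp$, then $g\equiv\delta_\pp\pmod{q_\pp}$, while $q_\qq$ divides $g$ for $\qq\ne\pp$. So $q_\pp$ and $q_\qq$ are coprime.

Conversely, if the $q_\pp$ are pairwise coprime, then only finitely many exceed one. Given $I$, choose $g$ with $g\equiv v_\pp(I)\delta_\pp\pmod{q_\pp}$ for all $\pp\in X$, and so large that $I_g\ne0$. Every large multiple of $q_\pp$ is the degree of an element outside $\pp$. So for $k\gg0$ the component $I_{g+ke}$ generates $IR_\pp$ at the finitely many $\pp\in\Pc$ which contain $I_g$. It lies in none of the other $\pp\in\Pc$, because it contains $I_gR_{ke}$.
\end{proof}

\begin{Example}
Let $R=\mathbb C[x,y,z]/(z^2-xy(x+y))$, where $x,y,z$ have degrees $2,2,3$. Both $\pp=(x,z)$ and $\qq=(y,z)$ have $q_\pp=q_\qq=2$. By the proofs above, the maximal Cohen--Macaulay module $\pp\oplus\pp$ has no graded Bourbaki sequence.
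\end{Example}

\subsection{Positively graded rings which need not be normal}
The next theorem should be compared with \cite[Lemma 2.4]{So}, where $R_0$ is local with infinite residue field and the $k_j$ are equal.

\begin{Theorem}\label{positive}
Let $R=\bigoplus_{k\ge0}R_k$ be a Noetherian ring with $\grade(R_kR)\ge2$ for $k\gg0$. Let $M$ be a graded torsionfree module of rank $r>1$ which is free in depth one. Then there is an integer $k_0$ such that for all $k_1,\dots,k_{r-1}\ge k_0$ there is a graded Bourbaki sequence
\[
0\to\bigoplus_{j=1}^{r-1}R(-k_j)\to M\to I(m)\to0.
\]
\end{Theorem}

\begin{proof}
We use the following form of homogeneous prime avoidance.

$(*)$ Let $N$ be a graded module, $Y\subseteq\Pc$ a finite set of graded primes, and $W_\pp\subsetneq N(\pp)$ a subspace for each $\pp\in Y$. Then for every $k\gg0$ there is $y\in N_k$ whose image lies outside $W_\pp$ for all $\pp\in Y$.

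Indeed, let $\pp$ be minimal in $Y$, and fix a homogeneous $z$ with image outside $W_\pp$. In every large degree there is an element $c\notin\pp$ lying in all other members of $Y$. By induction on $|Y|$, some $y\in N_k$ works for $Y\setminus\{\pp\}$. With $c$ of degree $k-\deg z$, one of $y$ and $y+cz$ works for $Y$.

In particular, a graded ideal contained in no member of $Y$ has elements of all large degrees outside these primes. So by Lemma \ref{fin}, if $y_1,\dots,y_s$ are homogeneous and $\Sigma(y_1,\dots,y_s)$ does not meet $\Ass R$, then it is a finite set of graded primes.

We show by induction on $s\le r-1$ that for all large $k_1,\dots,k_s$ there are $u_j\in M_{k_j}$ with $\Sigma(u_1,\dots,u_s)=\emptyset$. Let $s\ge1$, and fix homogeneous $y_1,\dots,y_{s-1}$ with $\Sigma(y_1,\dots,y_{s-1})=\emptyset$. By $(*)$ there is a homogeneous $y_0$ such that $Y=\Sigma(y_0,\dots,y_{s-1})$ does not meet $\Ass R$. Again by $(*)$, there is a homogeneous $y_s$ such that $\Sigma(y_1,\dots,y_s)$ does not meet $Y$ and $Y'=\Sigma(y_0,\dots,y_s)$ does not meet $\Ass R$.

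The maximal members of the finite set $Y'$ are maximal in $\Pc$. Let $Y_1$ consist of those which belong to $Y$, and $Y_2$ of the others. Choose homogeneous $b',b''\in\bigcap_{\pp\in Y_2}\pp$ of consecutive positive degrees, outside all members of $Y_1\cup\Ass R$. Then choose homogeneous $a',a''\in\bigcap_{\pp\in Y_1}\pp$ of consecutive positive degrees, outside all members of $\Sigma(b'b'')$. Both choices are possible by maximality and $(*)$. For all large $k_j$ there are nonconstant monomials $a_j$ in $a',a''$ and $b_j$ in $b',b''$ such that
\[
u_j=a_jy_{j-1}+b_jy_j\in M_{k_j}\qquad(1\le j\le s).
\]
In $M(\pp)$ we have $u_j=b_jy_j$ with $b_j\notin\pp$ if $\pp\in Y_1$, and $u_j=a_jy_{j-1}$ with $a_j\notin\pp$ if $\pp\in Y_2$. So the $u_j$ are independent at these primes, and hence at all $\pp\in Y'$ by \eqref{split}. For $\pp\in\Pc\setminus Y'$ the elements $y_0,\dots,y_s$ are independent, and either all $a_j$ or all $b_j$ lie outside $\pp$. So the $u_j$ are independent there as well. This completes the induction.

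For $s=r-1$, Theorem \ref{criterion} shows that the $u_j$ are a basis of a free module $F$, and that $N=M/F$ is torsionfree of rank one. By $(*)$, some homogeneous element of $N^*$ generates $N^*_\pp$ for all $\pp\in\Ass R$. It maps $N$ isomorphically onto a shift of a graded ideal.
\end{proof}

For a polynomial ring over an infinite field, $F$ may be generated in any degree $k$ such that $M$ is generated in degrees at most $k$, by \cite[Theorem 2.1]{HKS}. This fails over every finite field.

\begin{Example}\label{finite}
Let $K$ be finite and $S=K[x_1,x_2]$. Choose pairwise coprime irreducible forms $p_v$ of the same degree, indexed by $v\in K^3\setminus\{0\}$. Let $f\in S^3$ be the vector $\sum_v(\prod_{w\ne v}p_w)v$ divided by the greatest common divisor of its entries. Then $M=S^3/Sf$ is torsionfree of rank two and generated in degree zero. At $\pp=(p_v)$, the residue of $f$ is a nonzero multiple of $v$, so $v$ vanishes in $M(\pp)$. Hence no element of $M_0$ induces a Bourbaki sequence.
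\end{Example}

\section{Bourbaki ideals of all Koszul cycles}\label{koszul}

Let $S=K[x_1,\dots,x_n]$ with $K$ any field, and $\mm=(x_1,\dots,x_n)$. Let $(K_\bullet,\partial)$ be the Koszul complex on the variables, with basis $\eb_J$ for $J\subseteq\{1,\dots,n\}$. The element $\eb_J$ has the multidegree of $x_J=\prod_{j\in J}x_j$. Fix $2\le i\le n-1$. The module $Z_i=\partial(K_i)$ is reflexive of rank $r=\binom{n-1}{i-1}$ and projective dimension $n-i$, and it is free at all primes other than $\mm$.

\subsection{A closed formula}
Set $d=\binom{n-2}{i-1}$. Let $J_1,\dots,J_d$ be the $(i-1)$-subsets of $\{3,\dots,n\}$, and let $U=\bigoplus_tS\eb_{J_t}\subseteq K_{i-1}$.

\begin{Theorem}\label{HB}
Let $H\colon S^{d-1}\to U$ be given by a matrix with entries in $(x_1,x_2)$ whose signed maximal minors $\alpha_{J_1},\dots,\alpha_{J_d}$ have greatest common divisor $1$. Write its columns as $x_1h_t'+x_2h_t''$ with $h'_t,h''_t\in U$. Then the elements
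\begin{align*}
&\partial(\eb_1\wedge\eb_2\wedge\eb_A)&&(A\subseteq\{3,\dots,n\},\ |A|=i-2),\\
&\partial(\eb_1\wedge h_t'+\eb_2\wedge h_t'')&&(1\le t\le d-1)
\end{align*}
form a basis of the module $F$ in a Bourbaki sequence $0\to F\to Z_i\to I\to0$, where
\[
I=(x_1,x_2)(\alpha_{J_1},\dots,\alpha_{J_d})+\Big(\sum_{s=1}^i(-1)^{s-1}x_{b_s}\alpha_{B\setminus\{b_s\}}\Big)_B
\]
and $B=\{b_1<\dots<b_i\}$ runs through the $i$-subsets of $\{3,\dots,n\}$.
\end{Theorem}

\begin{proof}
There are $c=\binom{n-2}{i-2}=r-d$ elements of the first kind. Let $F_0$ be the module they generate. We have
\[
\partial(\eb_1\wedge\eb_2\wedge\eb_A)=x_1\eb_2\wedge\eb_A-x_2\eb_1\wedge\eb_A+\eb_1\wedge\eb_2\wedge\partial(\eb_A).
\]
So $x_1^c$ and $x_2^c$ occur, up to sign, among the maximal minors of their coefficient matrix. By Theorem \ref{criterion}, these elements are a basis of $F_0$, and $Z_i/F_0$ is torsionfree of rank $d$.

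Let $\pi\colon K_{i-1}\to U$ be the projection which kills all $\eb_J$ with $J\cap\{1,2\}\ne\emptyset$. Then $\pi(F_0)=0$, and
\[
\pi\partial(\eb_1\wedge\eb_{J_t})=x_1\eb_{J_t},\qquad\pi\partial(\eb_2\wedge\eb_{J_t})=x_2\eb_{J_t},\qquad\pi\partial(\eb_B)=\partial(\eb_B).
\]
Hence $N=\pi(Z_i)=(x_1,x_2)U+\sum_BS\,\partial(\eb_B)$ has rank $d$. The surjection $Z_i/F_0\to N$ has a torsionfree kernel of rank zero, so it is an isomorphism.

Define $\alpha\colon U\to S$ by $\alpha(\eb_J)=\alpha_J$. By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}, the sequence $0\to S^{d-1}\xrightarrow{H}U\xrightarrow{\alpha}S$ is exact. The image of $H$ lies in $(x_1,x_2)U\subseteq N$, and $\alpha(N)=I$. So $0\to S^{d-1}\to N\to I\to0$ is exact. Finally, $\pi$ maps the elements of the second kind to the columns of $H$. Therefore the listed elements are a basis of the kernel of the surjection $\alpha\circ\pi\colon Z_i\to I$.
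\end{proof}

\begin{Corollary}\label{explicit}
The ideal $I$ of Theorem {\rm\ref{mainC}(a)} fits into a graded Bourbaki sequence
\[
0\to S(-i)^{r-1}\to Z_i\to I(d-i)\to0.
\]
\end{Corollary}

\begin{proof}
Let $H$ have the columns $x_1\eb_{J_t}-x_2\eb_{J_{t+1}}$. Up to a common sign, its signed maximal minors are $x_1^{t-1}x_2^{d-t}$.
\end{proof}

\begin{Example}
For $n=6$, a Bourbaki ideal of $Z_3$ was found by computer in \cite[Proposition 5.13]{HKS}. Ordering the $J_t$ lexicographically, we obtain another one, generated by $(x_1,x_2)^6$ and
\begin{align*}
&x_1^3x_2^2x_3-x_1x_2^4x_4+x_2^5x_5, &&x_1^4x_2x_3-x_1^2x_2^3x_4+x_2^5x_6,\\
&x_1^5x_3-x_1^2x_2^3x_5+x_1x_2^4x_6, &&x_1^5x_4-x_1^4x_2x_5+x_1^3x_2^2x_6.
\end{align*}
\end{Example}

\subsection{How fine can the grading of a Bourbaki sequence of $Z_i$ be?}
The obstruction to multigraded sequences is not special to Koszul cycles. We derive it from two known results. The first is Hochster's formula \cite[Theorem 7.1]{Ho}, which also follows from \cite{Ta}: for a proper monomial ideal $I$,
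\begin{equation}\label{hochster}
\depth S/I=\min\{\depth S/\sqrt{I:u}\mid u\notin I\text{ is a monomial}\}.
\end{equation}
The second is due to Varbaro and Zaare-Nahandi \cite[Proposition 4.2]{VZ}: a Buchsbaum simplicial complex $\Delta$ of codimension two satisfies $\depth K[\Delta]\ge\dim K[\Delta]-1$. Recall that $\Delta$ is Buchsbaum if it is pure and the links of its vertices are Cohen--Macaulay.

\begin{Theorem}\label{monomial}
Let $M$ be a reflexive $S$-module with $\projdim M_\pp\le1$ for all primes $\pp\ne\mm$. If $M$ has a Bourbaki sequence $0\to F\to M\to I\to0$, not necessarily graded, in which $I$ is a monomial ideal, then $\projdim M\le2$.
\end{Theorem}

\begin{proof}
It suffices to show $\projdim I\le2$. After dividing by $\gcd(I)$, we may assume that $n\ge3$ and that $I$ is a proper ideal of height at least two. For $\pp\ne\mm$ we have $\projdim I_\pp\le1$, so $(S/I)_\pp$ is zero or Cohen--Macaulay of codimension two. Moreover $\depth I_\mm\ge\min\{\depth M_\mm,n-1\}\ge2$, so $\mm\notin\Ass(S/I)$. Thus all associated primes of $I$ have height two.

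Let $u\notin I$ be a monomial, and let $\Delta$ be the simplicial complex with Stanley--Reisner ideal $J=\sqrt{I:u}$. As $J$ is an intersection of associated primes of $I$, the complex $\Delta$ is pure of codimension two. Let $l$ be a vertex of $\Delta$, and let $I',J',u'$ be the images of $I,J,u$ in $S'=K[x_j\mid j\ne l]$ under $x_l\mapsto1$. Then $J'=\sqrt{I':u'}$, and $S'/J'$ is the Stanley--Reisner ring of the link of $l$. Since $(S/I)_{x_l}=(S'/I')[x_l,x_l^{-1}]$, the ring $S'/I'$ is Cohen--Macaulay of dimension $n-3$. By \eqref{hochster} for $I'$, we get $\depth S'/J'\ge n-3=\dim S'/J'$.

Hence $\Delta$ is Buchsbaum, and $\depth S/J\ge n-3$ by \cite{VZ}. (If $J$ contains a variable, it is a complete intersection and this is clear.) Now \eqref{hochster} for $I$ gives $\depth S/I\ge n-3$, that is, $\projdim I\le2$.
\end{proof}

The bound is attained by $Z_{n-2}$, see \cite[Proposition 5.3]{HKS}. We can now answer \cite[Question 5.7]{HKS}, and show that giving up a single degree of freedom in the grading is enough.

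\begin{Corollary}\label{finest}
Let $2\le i\le n-3$.
\begin{enumerate}[{\rm (a)}]
\item For no $m\ge0$ does $Z_i\oplus S^m$ have a monomial Bourbaki ideal. In particular, $Z_i$ has no multigraded Bourbaki sequence.
\item $Z_i$ has a Bourbaki sequence graded by $\ZZ^n/\ZZ\gamma\cong\ZZ^{n-1}$, where $\gamma=(1-n,1,\dots,1)$. This grading refines the standard one.
\end{enumerate}
Hence the largest rank of a grading group $\ZZ^n/L$ for which $Z_i$ has a graded Bourbaki sequence is exactly $n-1$.
\end{Corollary}

\begin{proof}
(a) This follows from Theorem \ref{monomial}, since $\projdim Z_i=n-i\ge3$.

(b) Set $w=x_2x_3\cdots x_n$, and let $H$ have the columns
\[
x_1^{n-1}\,\eb_{J_t}-\frac{w\,x_{J_t}}{x_{J_{t+1}}}\,\eb_{J_{t+1}}\qquad(1\le t\le d-1).
\]
The second coefficient is a monomial divisible by $x_2$, and the multidegrees of the two terms differ by $\gamma$. Up to a common sign, the signed maximal minors of $H$ are the monomials
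\[
\alpha_{J_t}=x_1^{(n-1)(t-1)}\,w^{d-t}\,x_{J_t}/x_{J_d}.
\]
Here $\alpha_{J_d}$ is a power of $x_1$, and $x_1$ does not divide $\alpha_{J_1}$. So Theorem \ref{HB} applies, with $x_1h_t'$ and $x_2h_t''$ the two terms of the $t$th column. Modulo $\gamma$, the resulting basis of $F$ is homogeneous and $\deg\alpha_{J_t}-\deg\eb_{J_t}$ does not depend on $t$. Thus the map $\alpha\circ\pi\colon Z_i\to S$ is homogeneous, and the Bourbaki sequence is graded.
\end{proof}

\end{document}
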